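\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\ri{\mathrm{i}}

\begin{document}

\title[Time fractional parabolic equations]{A short proof of the $L_p$-estimates for time fractional parabolic equations in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dong and Kim on the $L_p$-solvability of time fractional parabolic equations in divergence form, in the whole space and in a half space. The leading coefficients need no regularity in one spatial direction and have small mean oscillations in the remaining variables. The proof rests on an $L_2$ energy inequality with a weight in time.
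\end{abstract}

\maketitle

\section{Introduction}

We consider the equation
\begin{equation}
\label{eq:main}
\cP u:=-\partial_t^\alpha u+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu=D_ig_i+f
\end{equation}
in $(0,T)\times\Omega$ with zero initial data, where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. The domain $\Omega$ is either $\bR^d$ or $\bR^d_+=\{x_1>0\}$, and in the second case $u$ vanishes on $\{x_1=0\}$. Dong and Kim \cite{DK20} proved that \eqref{eq:main} is uniquely solvable for $f,g\in L_p$, $1<p<\infty$, with
$$
\|u\|_{L_p}+\|Du\|_{L_p}+\|\partial_t^\alpha u\|_{\bH_p^{-1}}\le N\|g\|_{L_p}+N\|f\|_{L_p},
$$
when the $a^{ij}$ are measurable in $x_1$ and have small mean oscillations in $(t,x_2,\ldots,x_d)$ at small scales. Our purpose is to give a simpler proof of this theorem in its full generality.

For parabolic equations with the ordinary time derivative, such coefficients were studied in \cite{KK07,DK11a,DK11b}. For fractional derivatives, an $L_2$ theory was developed by Zacher \cite{Z09}, and $L_p$ theories in non-divergence form by Kim, Kim, and Lim \cite{KKL17} and by Dong and Kim \cite{DK19}. The results of \cite{DK20} were later extended to rougher coefficients in \cite{DK21b} and to weighted mixed norms in \cite{DK23}; see also \cite{DL22} for $\alpha\in(1,2)$ and \cite{DR26} for operators which are non-local in space as well. We do not recover these extensions. They do not replace the original argument either: \cite{DK23} starts from \cite{DK21b}, which in turn uses \cite[Theorem 2.1]{DK20}.

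The central problem is to bound the gradient of a solution of the homogeneous equation with coefficients $a^{ij}(x_1)$. In \cite{DK20} the solution is multiplied by a cut-off function in time. This creates a non-local source term, and only a limited gain of integrability is obtained. The global $L_p$ theory and the local estimate are therefore improved in turn, exponent by exponent. That argument uses the non-divergence theory of \cite{DK19} and several embedding theorems for fractional parabolic spaces.

We make no cut-off in time. Instead, we integrate the energy inequality over the whole past against the weight $\omega(s)=(\Lambda+s)^{-1-\alpha}$. If $\Lambda$ is large, the time derivative contributes an error which the Poincar\'e inequality absorbs. Since the equation stays homogeneous, it can be differentiated any number of times by $\partial_t^\alpha,D_2,\ldots,D_d$, and an $L_\infty$ bound for the gradient follows from $L_2$ estimates alone (Lemma \ref{lem:lip}). One covering argument then reaches every $p>2$. The same energy inequality handles the scales at which nothing is assumed about the oscillation of $a^{ij}$. Thus we need no iteration in $p$, no equations in non-divergence form, and no fractional parabolic embedding theorems beyond the one-variable inequality in Lemma \ref{lem:weight} (ii). We also dispense with the partition of unity and Agmon's method. The tools we take for granted are the Lax--Milgram and Plancherel theorems, the basic theory of the usual Sobolev spaces, the Vitali covering lemma, the Hardy--Littlewood maximal theorem, and the method of continuity.

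Several ingredients are borrowed. Decomposing solutions in cylinders that are infinite in time goes back to \cite{DK21a}, and the chain estimate for the coefficients in such cylinders is essentially \cite[Lemma 2.14]{DL22}. The use of $a^{1j}D_jv$ in place of $D_1v$ comes from \cite{DK11b}. It also appears in \cite{DK20}, as do the $L_p$ energy estimate, the idea of testing the equation with $\partial_t^\alpha v$, the strong maximal function, and the duality and reflection arguments. Our level set argument is a variant of those of Caffarelli and Peral \cite{CP98}, Shen \cite{S05}, and Auscher and Martell \cite{AM07}. Weights which dominate their own fractional derivatives are familiar from the theory of the fractional Laplacian; see, for instance, \cite{BV14}. What we add is the use of such a weight in time to obtain the gradient bound directly.

Section \ref{sec2} contains the statements, and Section \ref{sec3} the function spaces. The energy estimates and the gradient bound are proved in Section \ref{sec4}. We estimate level sets in Section \ref{sec5} and finish the proofs in Section \ref{sec6}.

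\section{Notation and main results}
\label{sec2}

\subsection{Notation}
We write $x=(x_1,x')$, $\Omega_T=(0,T)\times\Omega$, and $\|\cdot\|_p=\|\cdot\|_{L_p(\bR^d_T)}$. With $B_r'(x')$ denoting a ball in $\bR^{d-1}$, set
$$
C_r(x)=(x_1-r,x_1+r)\times B'_r(x'),\qquad Q'_r(t,x')=(t-r^{2/\alpha},t)\times B'_r(x'),
$$
and $C_r=C_r(0)$. If $d=1$, the variable $x'$ is absent. The average of $h$ over a set $E$ is $(h)_E$. For $\beta>0$, let
$$
I^\beta h(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}h(s)\,ds.
$$
The coefficients are real measurable functions on $\bR^{d+1}$, and $a=(a^{ij})$ need not be symmetric. For fixed $\delta\in(0,1)$ and $K>0$, they satisfy
$$
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad |a^{ij}|\le\delta^{-1},\qquad |a^i|,\,|b^i|,\,|c|\le K.
$$
Throughout, $\alpha\in(0,1)$ and $T\in(0,\infty)$. The solution space $\cH^{\alpha,1}_{p,0}$, which encodes the initial condition, is defined in Section \ref{sec3}.

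\subsection{Main results}

\begin{assumption}[$\gamma_0$]
\label{assump}
For some $R_0\in(0,\infty)$, all $r\in(0,R_0]$, all $(t,x)\in\bR^{d+1}$, and all $i,j$,
$$
\big(|a^{ij}-\bar a^{ij}|\big)_{(t-r^{2/\alpha},t)\times C_r(x)}\le\gamma_0,
\quad\text{where}\quad
\bar a^{ij}(y_1)=\big(a^{ij}(\cdot,y_1,\cdot)\big)_{Q_r'(t,x')}.
$$
\end{assumption}

The following is the main theorem of \cite{DK20}.

\begin{theorem}
\label{thm:main}
Let $p\in(1,\infty)$, and let $\Omega$ be $\bR^d$ or $\bR^d_+$. There is $\gamma_0=\gamma_0(d,\delta,\alpha,p)\in(0,1)$ with the following property. If Assumption \ref{assump} $(\gamma_0)$ holds and $g_1,\ldots,g_d,f\in L_p(\Omega_T)$, then \eqref{eq:main} has exactly one solution $u\in\cH^{\alpha,1}_{p,0}(\Omega_T)$, subject to $u=0$ on $(0,T)\times\partial\Omega$ when $\Omega=\bR^d_+$. It satisfies
\begin{equation}
\label{eq:est}
\|u\|_{\cH_p^{\alpha,1}(\Omega_T)}\le N\|g\|_{L_p(\Omega_T)}+N\|f\|_{L_p(\Omega_T)}
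\end{equation}
with $N=N(d,\delta,\alpha,p,K,R_0,T)$.
\end{theorem}

We also recover the estimates of \cite[Theorem 2.1]{DK20} which are uniform in $T$. The other assertions of that theorem are special cases of Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:x1}
Let $p\in(1,\infty)$, $\lambda\ge0$, $a^{ij}=a^{ij}(x_1)$, $a^i=b^i=0$, and $c=-\lambda$. If $u\in\cH^{\alpha,1}_{p,0}(\bR^d_T)$ solves \eqref{eq:main}, then
$$
\|Du\|_p+\sqrt\lambda\,\|u\|_p\le N\|g\|_p+N\lambda^{-1/2}\|f\|_p,\qquad N=N(d,\delta,\alpha,p).
$$
When $\lambda=0$, we assume $f=0$ and omit the last term.
\end{theorem}

\section{Function spaces}
\label{sec3}

The space $\bH_p^{-1}(\Omega_T)$ consists of the distributions $D_ig_i+f$ with $g_i,f\in L_p(\Omega_T)$. Its norm is the infimum of $\sum_i\|g_i\|_{L_p}+\|f\|_{L_p}$ over all such representations. We say that $u\in\cH^{\alpha,1}_{p,0}(\Omega_T)$ if $u,Du\in L_p(\Omega_T)$ and, for some $g_i,f\in L_p(\Omega_T)$,
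\begin{equation}
\label{eq:weak}
\int_{\Omega_T}I^{1-\alpha}u\,\varphi_t\,dx\,dt=\int_{\Omega_T}(g_iD_i\varphi-f\varphi)\,dx\,dt
\end{equation}
for all $\varphi\in C_0^\infty((-\infty,T)\times\Omega)$. We then write $\partial_t^\alpha u=D_ig_i+f$. Solutions and data are always extended by zero to $t\le0$, so \eqref{eq:weak} says that $\partial_tI^{1-\alpha}u=D_ig_i+f$ in $(-\infty,T)\times\Omega$. Since $I^{1-\alpha}$ is bounded on $L_p(\Omega_T)$, the space is complete in the norm
$$
\|u\|_{\cH_p^{\alpha,1}(\Omega_T)}=\|u\|_{L_p(\Omega_T)}+\|Du\|_{L_p(\Omega_T)}+\|\partial_t^\alpha u\|_{\bH_p^{-1}(\Omega_T)}.
$$
The operator $\cP$ is bounded from $\cH^{\alpha,1}_{p,0}$ to $\bH_p^{-1}$, and \eqref{eq:main} is an equality in $\bH_p^{-1}$.

\begin{lemma}
\label{lem:dense}
The restrictions to $\bR^d_T$ of the functions in $\cD:=C_0^\infty((0,\infty)\times\bR^d)$ are dense in $\cH^{\alpha,1}_{p,0}(\bR^d_T)$.
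\end{lemma}

\begin{proof}
Let $\partial_t^\alpha u=D_ig_i+f$ and $\chi_n(x)=\chi(x/n)$, where $\chi\in C_0^\infty(\bR^d)$ equals $1$ near $0$. Since $\partial_t^\alpha(\chi_nu)=D_i(\chi_ng_i)+\chi_nf-g_iD_i\chi_n$, we have $\chi_nu\to u$. So we may assume that $u$ has bounded support. Extend $u,g,f$ by zero to $t\ge T$, and convolve them with mollifiers compactly supported in $\{t>0\}$. The mollifications of $u$ belong to $\cD$. Their values for $t<T$ involve only times less than $T$, and mollification commutes with $\partial_tI^{1-\alpha}$ and $D_i$. Hence \eqref{eq:weak} holds for the mollified functions, and convergence follows.
\end{proof}

If $\cP u=D_ig_i+f$ and $u_n\to u$, the definition of the norm in $\bH_p^{-1}$ lets us write $\cP u_n=D_ig_{n,i}+f_n$ with $g_n\to g$ and $f_n\to f$ in $L_p$. It therefore suffices to prove a priori estimates in $\bR^d_T$ for $u\in\cD$. For such $u$ the equation holds weakly in $x$ for almost every $t<T$.

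\begin{remark}
Our definition of $\cH^{\alpha,1}_{p,0}$ is that of \cite{DK23}. In \cite{DK20}, $u$ is in addition required to be a limit of smooth functions vanishing at $t=0$ and for large $|x|$. By Lemma \ref{lem:dense}, this is automatic in $\bR^d_T$. It is also automatic for our solutions in the half space, which are restrictions of solutions in $\bR^d_T$. Thus the theorems hold with either definition.
\end{remark}

For a bounded Lipschitz function $h$ on $\bR$ with values in a Banach space, we use Marchaud's formula
\begin{equation}
\label{eq:marchaud}
\partial_t^\alpha h(t)=c_\alpha\int_0^\infty\frac{h(t)-h(t-s)}{s^{1+\alpha}}\,ds,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
\end{equation}
If $h$ is $C^1$ and vanishes for $t\le0$, integration by parts shows that this equals $I^{1-\alpha}h'=\partial_tI^{1-\alpha}h$. In particular, $I^\alpha\partial_t^\alpha h=h$ in this case. A convex function lies above its tangents, so for $h$ with values in $L_p$, $p\ge2$, \eqref{eq:marchaud} gives the well-known inequality
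\begin{equation}
\label{eq:convex}
\partial_t^\alpha\int|h|^p\,dx\le p\int|h|^{p-2}h\,\partial_t^\alpha h\,dx.
\end{equation}

For a Hilbert space $X$, let $H^\infty(X)$ be the set of $h$ such that $\partial_t^mh\in L_2(\bR;X)$ for all $m\ge0$. These functions are smooth, bounded, and Lipschitz in $t$. On $H^\infty(X)$ the operator \eqref{eq:marchaud} is the Fourier multiplier $(\ri\tau)^\alpha$, so it maps $H^\infty(X)$ into itself.

\section{Auxiliary results}
\label{sec4}

We begin with a bound for $u$ itself, which needs no regularity of the coefficients.

\begin{lemma}[$L_p$ energy estimate]
\label{lem:Lp}
Let $p\in[2,\infty)$, and let $u\in\cD$ satisfy \eqref{eq:main} in $\bR^d_T$. Then
\begin{equation}
\label{eq:Lp1}
\|u\|_p\le N(d,\delta,\alpha,p,K,T)\big(\|g\|_p+\|f\|_p\big).
\end{equation}
If $a^i=b^i=0$ and $c=-\lambda$ for a constant $\lambda>0$, then
\begin{equation}
\label{eq:Lp2}
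\sqrt\lambda\,\|u\|_p\le N(d,\delta,p)\big(\|g\|_p+\lambda^{-1/2}\|f\|_p\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\phi(t)=\int|u(t,x)|^p\,dx$. Test the equation at time $t$ with $|u|^{p-2}u$ and use \eqref{eq:convex}. By Young's inequality, the term $(p-1)\delta\int|u|^{p-2}|Du|^2\,dx$ absorbs the other terms containing $Du$. We get
\begin{equation}
\label{eq:Lp3}
\frac1p\partial_t^\alpha\phi\le\int\Big(N|g|^2|u|^{p-2}+|f||u|^{p-1}+\Big(c+N\sum_i(|a^i|^2+|b^i|^2)\Big)|u|^p\Big)dx
\end{equation}
with $N=N(d,\delta,p)$. Hence $\partial_t^\alpha\phi\le N_1(\phi+\psi)$, where $\psi=\int(|g|^p+|f|^p)\,dx$ and $N_1=N_1(d,\delta,p,K)$. Applying $I^\alpha$ and integrating against $e^{-\mu t}$, we find
$$
\int_0^Te^{-\mu t}\phi\,dt\le N_1\mu^{-\alpha}\int_0^Te^{-\mu t}(\phi+\psi)\,dt.
$$
The choice $\mu^\alpha=2N_1$ gives \eqref{eq:Lp1}.

For \eqref{eq:Lp2}, integrate \eqref{eq:Lp3} over $(0,T)$. Since $\int_0^T\partial_t^\alpha\phi\,dt=I^{1-\alpha}\phi(T)\ge0$, H\"older's inequality gives $\lambda\|u\|_p^2\le N\|g\|_p^2+\|f\|_p\|u\|_p$, and \eqref{eq:Lp2} follows.
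\end{proof}

Next we introduce the weight. Convolutions in this section are taken in $t$.

\begin{lemma}
\label{lem:weight}
There is $\Lambda=\Lambda(\alpha,\delta)\ge1$ such that $\omega(s):=(\Lambda+s)^{-1-\alpha}1_{s>0}$ has the following properties.
\begin{enumerate}
\item[(i)] For every bounded Lipschitz function $\phi\ge0$ on $\bR$,
$$
\omega*\partial_t^\alpha\phi\ge-\tfrac\delta4\,\omega*\phi.
$$
\item[(ii)] Let $k$ be the least integer greater than $1/\alpha$. For every $h\in H^\infty(X)$,
$$
\|h\|_X^2\le N(\alpha,\delta)\,\omega*\|(1+\partial_t^\alpha)^kh\|_X^2\quad\text{on }\bR.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:marchaud} and a change of variables,
$$
\omega*\partial_t^\alpha\phi(t)=c_\alpha\int_0^\infty\!\!\int_0^\infty\frac{\omega(\sigma)-\omega(\sigma-s)}{s^{1+\alpha}}\,\phi(t-\sigma)\,d\sigma\,ds.
$$
The integrand is nonnegative for $s>\sigma$ and nonpositive for $s<\sigma$. It is thus enough to show that
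\begin{equation}
\label{eq:omega}
\int_0^\sigma\frac{\omega(\sigma-s)-\omega(\sigma)}{s^{1+\alpha}}\,ds\le N(\alpha)\Lambda^{-\alpha}\omega(\sigma)
\end{equation}
and to take $\Lambda$ large. Put $L=\Lambda+\sigma$. For $s\le L/2$ the numerator is at most $NsL^{-2-\alpha}$, so these $s$ contribute at most $NL^{-1-2\alpha}$. The remaining $s$ contribute at most $(L/2)^{-1-\alpha}\int\omega=NL^{-1-\alpha}\Lambda^{-\alpha}$. This proves \eqref{eq:omega}.

(ii) The function $m(z)=(1+z^\alpha)^{-k}$ is holomorphic off $(-\infty,0]$. In the sector $|\arg z|\le3\pi/4$ it satisfies
$$
|m(z)|\le N(1+|z|)^{-k\alpha},\qquad|m(z)-1|\le N|z|^\alpha.
$$
Since $k\alpha>1$, the function $G(t)=\frac1{2\pi\ri}\int_{\ri\bR}e^{zt}m(z)\,dz$ is bounded. For $t<0$, closing the contour to the right gives $G(t)=0$. For $t>0$, move the contour to the two rays $\arg z=\pm3\pi/4$. The integral of $e^{zt}$ along this contour is zero, so we may replace $m$ by $m-1$ and obtain
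$$
|G(t)|\le N\int_0^\infty e^{-\rho t/\sqrt2}\rho^\alpha\,d\rho=Nt^{-1-\alpha}.
$$
Thus $|G|\le N\omega$. Taking Fourier transforms, we see that $h=G*(1+\partial_t^\alpha)^kh$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

With this $\omega$ fixed, define
$$
[h]_r=[h]_r(t)=\Big(\int_0^\infty\omega(s)\int_{C_r}|h(t-s,x)|^2\,dx\,ds\Big)^{1/2}.
$$
This quantity involves only the values of $h$ before time $t$. In the next lemma, $a^{ij}=a^{ij}(t,x)$ are merely measurable.

\begin{lemma}[Weighted energy estimate]
\label{lem:energy}
Let $R\in(0,1]$ and $t\in\bR$. Suppose that $w\in H^\infty(W_2^1(C_R))$ satisfies
$$
-\partial_t^\alpha w+D_i(a^{ij}D_jw)=D_ig_i+f\quad\text{in }(-\infty,t)\times C_R,
$$
with $g,f$ square integrable. Let $\zeta\in C_0^\infty(C_R)$. If $w=0$ on $\bR\times\partial C_R$, we also allow $\zeta\equiv1$. Then, at time $t$,
$$
[\zeta Dw]_R^2\le N(d,\delta)\big([\zeta g]_R^2+[wD\zeta]_R^2+[\zeta f]_R[\zeta w]_R\big).
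$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L_2(C_R)$. Test the equation with $\zeta^2w$. By \eqref{eq:convex} and Young's inequality, at almost every time before $t$,
$$
\partial_t^\alpha\|\zeta w\|^2+\delta\|\zeta Dw\|^2\le N\|\zeta g\|^2+N\|wD\zeta\|^2+2\|\zeta f\|\,\|\zeta w\|.
$$
Convolve this with $\omega$. By Lemma \ref{lem:weight} (i) and the Poincar\'e inequality $\|\zeta w\|\le\|D_1(\zeta w)\|$, which holds since $R\le1$,
$$
\omega*\partial_t^\alpha\|\zeta w\|^2\ge-\tfrac\delta4[\zeta w]_R^2\ge-\tfrac\delta2[\zeta Dw]_R^2-\tfrac\delta2[wD\zeta]_R^2.
$$
The lemma follows after applying the Cauchy--Schwarz inequality to the term with $f$.
\end{proof}

We can now prove the key estimate.

\begin{lemma}[Gradient bound]
\label{lem:lip}
Let $a^{ij}=a^{ij}(x_1)$, and let $v\in H^\infty(W_2^1(C_1))$ satisfy
\begin{equation}
\label{eq:hom}
\partial_t^\alpha v=D_i(a^{ij}D_jv)\quad\text{in }\bR\times C_1.
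\end{equation}
Then, for every $t\in\bR$,
$$
\|Dv(t,\cdot)\|_{L_\infty(C_{1/2})}\le N(d,\delta,\alpha)\,[Dv]_1(t).
$$
\end{lemma}

\begin{proof}
In this proof, a \emph{solution} is a function which satisfies \eqref{eq:hom} and belongs to $H^\infty(W_2^1(C_r))$ for all $r<1$. If $h$ is a solution, then so is $\partial_t^\alpha h$. The same is true of $D_\ell h$ for $\ell\ge2$. Indeed, at each fixed time $\partial_t^mh$ solves an elliptic equation whose coefficients do not depend on $x_\ell$. The usual difference quotient argument gives
$$
\|DD_\ell\partial_t^mh\|_{L_2(C_r)}\le N\|D\partial_t^mh\|_{L_2(C_R)}+N\|\partial_t^m\partial_t^\alpha h\|_{L_2(C_R)},\qquad r<R<1,
$$
and the right-hand side is square integrable in time.

We claim that every solution $h$ satisfies
\begin{equation}
\label{eq:two}
[Dh]_r\le N[h]_R,\qquad[\partial_t^\alpha h]_r+[D_{x'}h]_r\le N[Dh]_R
\end{equation}
for $r<R<1$, with $N=N(d,\delta,r,R)$. Take $\zeta\in C_0^\infty(C_R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $C_r$. The first inequality follows from Lemma \ref{lem:energy}. In the second, only $h_1:=\partial_t^\alpha h$ needs attention. Testing $h_1=D_i(a^{ij}D_jh)$ with $\zeta^2h_1$ and convolving with $\omega$, we get
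$$
[\zeta h_1]_R^2\le N[Dh]_R\big([\zeta^2Dh_1]_R+[\zeta h_1]_R\big).
$$
Lemma \ref{lem:energy}, applied to $h_1$ with the cut-off function $\zeta^2$, gives $[\zeta^2Dh_1]_R\le N[\zeta h_1]_R$. Hence $[\zeta h_1]_R\le N[Dh]_R$, and \eqref{eq:two} is proved.

Let $Z$ be any finite product, possibly empty, of the operators $\partial_t^\alpha,D_2,\ldots,D_d$. Applying the two inequalities in \eqref{eq:two} alternately, with finitely many radii between $1/2$ and $1$, we obtain
$$
[DZv]_{1/2}+[\partial_t^\alpha Zv]_{1/2}\le N[Dv]_1,
$$
where $N$ also depends on the number of factors. Since $(1+\partial_t^\alpha)^kZ$ is a sum of such products, Lemma \ref{lem:weight} (ii) yields
\begin{equation}
\label{eq:slice}
\|DZv(t,\cdot)\|_{L_2(C_{1/2})}+\|\partial_t^\alpha Zv(t,\cdot)\|_{L_2(C_{1/2})}\le N[Dv]_1(t).
\end{equation}

Now fix $t$ and set $V=(a^{1j}D_jv,D_2v,\ldots,D_dv)$. Since $a^{11}\ge\delta$, we have $|Dv|\le N|V|$. By \eqref{eq:hom},
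$$
D_1V_1=\partial_t^\alpha v-\sum_{i=2}^d\sum_{j=1}^da^{ij}D_jD_iv,
$$
while $D_1V_\ell=D_1D_\ell v$ for $\ell\ge2$. As $D_{x'}$ commutes with the coefficients, \eqref{eq:slice} bounds the $L_2(C_{1/2})$ norms of $D_{x'}^\beta V$ and $D_1D_{x'}^\beta V$, $|\beta|\le d$, by $N[Dv]_1(t)$. The Sobolev embedding in $x_1$, followed by that in $x'$, gives
$$
\|V\|_{L_\infty(C_{1/2})}\le N\|V\|_{W_2^1((-1/2,1/2);W_2^d(B'_{1/2}))}\le N[Dv]_1(t).
$$
This proves the lemma.
\end{proof}

\section{Level set arguments}
\label{sec5}

In this section $2<q<p<\infty$, Assumption \ref{assump} $(\gamma_0)$ holds with $\gamma_0\in(0,1)$, and $u\in\cD$ satisfies
\begin{equation}
\label{eq:principal}
-\partial_t^\alpha u+D_i(a^{ij}D_ju)=D_ig_i+f\quad\text{in }\bR^d_T
\end{equation}
with $g,f\in L_p(\bR^d_T)$. The constants $N$ and $\kappa$ depend only on $d,\delta,\alpha$, and $q$. Set
$$
U=|Du|,\qquad F=|g|+R_0|f|+R_0^{-1}|u|\qquad\text{in }\bR^d_T,
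$$
and $U=F=0$ elsewhere. Also put $\theta=\frac\alpha2\big(\frac12-\frac1q\big)$.

By a \emph{ball} we mean a set $(t-r^{2/\alpha},t+r^{2/\alpha})\times C_r(x)$. These are the open balls of the metric $\max\{|t-s|^{\alpha/2},|x_1-y_1|,|x'-y'|\}$ on $\bR^{d+1}$.

Let $\cM h(z)$ be the supremum of $(|h|)_{J\times C_r(x)}$ over all bounded open intervals $J$ and all $C_r(x)$ such that $z\in J\times C_r(x)$. The function $\cM h$ is lower semicontinuous. The operator $\cM$ is bounded on $L_s$ for $s>1$, because it is dominated by a multiple of the composition of the Hardy--Littlewood maximal operators in $t$ and in $x$. If $z\in[t-1,t+1]\times C_1$ and $h\ge0$, then
\begin{multline}
\label{eq:max}
\int_0^\infty\omega(s)\int_{C_1}h(t-s,x)\,dx\,ds=\int_0^\infty|\omega'(s)|\Big(\int_{(t-s,t)\times C_1}h\Big)ds\\
\le N\cM h(z)\int_0^\infty|\omega'(s)|(s+4)\,ds\le N\cM h(z).
\end{multline}

\begin{proposition}
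\label{prop:split}
For every ball $\cB$ there are functions $U_1,U_2\ge0$ on $\cB$ such that $U\le U_1+U_2$ a.e.\ in $\cB$ and, for all $z\in\cB$,
\begin{align}
\label{eq:U1}
(U_1^2)_{\cB}^{1/2}&\le N\big(\cM F^2(z)\big)^{1/2}+N\gamma_0^\theta\big(\cM U^q(z)\big)^{1/q},\\
\label{eq:U2}
\|U_2\|_{L_\infty(\cB)}&\le N\big(\cM F^2(z)\big)^{1/2}+N\big(\cM U^q(z)\big)^{1/q}.
\end{align}
\end{proposition}

\begin{proof}
The statement is invariant under the substitution $u\mapsto r^{-1}u(r^{2/\alpha}t,x_0+rx)$. Indeed, apart from the change of variables, this replaces $g,f,R_0$ by $g,rf,R_0/r$, so it preserves $U$ and $F$. We may therefore assume that $\cB$ has radius $1/2$ and is centered on the $t$-axis. For $t\ge T$ we set $U_1=U_2=0$. The rest of $\cB$, if not empty, has the form $J\times C_{1/2}$. Let $t_0=\sup J\le T$. The length of $\cB$ in time is less than $1$. Thus \eqref{eq:max} applies to all $t\in\bar J$ and $z\in\cB$, and
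\begin{equation}
\label{eq:lower}
\int_{J\times C_{1/2}}|h|^2\le N[h]_{1/2}^2(t_0)\quad\text{for every }h.
\end{equation}

\emph{Case 1: $R_0<1$.} Take $U_1=U$ and $U_2=0$. Lemma \ref{lem:energy} gives, at time $t_0$,
$$
[Du]_{1/2}^2\le N\big([g]_1^2+[u]_1^2+[R_0f]_1[R_0^{-1}u]_1\big)\le N[F]_1^2.
$$
Now \eqref{eq:U1} follows from \eqref{eq:lower} and \eqref{eq:max}.

\emph{Case 2: $R_0\ge1$.} We first freeze the coefficients. For $n\ge0$, let $J_n=(t_0-1-n/2,t_0-n/2)$, and let $a_n(x_1)$ be the average of the matrix $a(\cdot,x_1,\cdot)$ over $J_n\times B_1'$. Set $\bar a=a_0$. This matrix satisfies the same ellipticity condition and bound as $a$. By Assumption \ref{assump}, $\int_{J_n\times C_1}|a-a_n|\le N\gamma_0$. Since $|J_n\cap J_{n+1}|=1/2$, it follows that $\int_{C_1}|a_n-a_{n+1}|\,dx\le N\gamma_0$. Therefore,
$$
\int_{J_n\times C_1}|a-\bar a|\le N\min\{1,(n+1)\gamma_0\}\le N(n+1)^{\alpha/2}\gamma_0^{\alpha/2}.
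$$
We have $\omega(t_0-t)\le N(n+1)^{-1-\alpha}$ for $t\in J_n$, so summing in $n$ gives
$$
\int_0^\infty\omega(s)\int_{C_1}|a-\bar a|(t_0-s,x)\,dx\,ds\le N\gamma_0^{\alpha/2}.
$$
By H\"older's inequality, the boundedness of $a$, and \eqref{eq:max},
\begin{equation}
\label{eq:osc}
[(\bar a-a)Du]_1(t_0)\le N\gamma_0^\theta\big(\cM U^q(z)\big)^{1/q}.
\end{equation}

Next, write $\bar Lh=D_i(\bar a^{ij}D_jh)$, and let $X$ be the closure of $C_0^\infty(C_1)$ in $W_2^1(C_1)$. There is $w\in H^\infty(X)$ such that
\begin{equation}
\label{eq:w}
(\partial_t^\alpha-\bar L)w=(\partial_t^\alpha-\bar L)u\quad\text{in }\bR\times C_1.
\end{equation}
To see this, take the Fourier transform in $t$. Since $\operatorname{Re}(\ri\tau)^\alpha\ge0$, the Lax--Milgram theorem and the Poincar\'e inequality show that $(\ri\tau)^\alpha-\bar L\colon X\to X^*$ is invertible on the complexified spaces. Its inverse is continuous and uniformly bounded in $\tau\in\bR$. The right-hand side of \eqref{eq:w} lies in $H^\infty(X^*)$, so Plancherel's theorem gives a solution in $H^\infty(X)$, and we take its real part.

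The function $v=u-w$ satisfies the hypotheses of Lemma \ref{lem:lip} with the coefficients $\bar a$. On $J\times C_{1/2}$ we set $U_1=|Dw|$ and $U_2=|Dv|$. By \eqref{eq:principal},
$$
-\partial_t^\alpha w+\bar Lw=D_i\big(g_i+(\bar a^{ij}-a^{ij})D_ju\big)+f\quad\text{in }(-\infty,T)\times C_1.
$$
Apply Lemma \ref{lem:energy} with $\zeta\equiv1$. Since $[w]_1\le[Dw]_1$ and $R_0\ge1$, we get
\begin{equation}
\label{eq:Dw}
[Dw]_1(t)\le N[F]_1(t)+N[(\bar a-a)Du]_1(t),\qquad t\le T.
\end{equation}
Taking $t=t_0$ and using \eqref{eq:lower}, \eqref{eq:max}, and \eqref{eq:osc}, we obtain \eqref{eq:U1}. For $t\in J$, Lemma \ref{lem:lip} and \eqref{eq:Dw} give
$$
\|Dv(t,\cdot)\|_{L_\infty(C_{1/2})}\le N[Du]_1(t)+N[Dw]_1(t)\le N[F]_1(t)+N[U]_1(t).
$$
This implies \eqref{eq:U2}, by \eqref{eq:max} and the inequality $(\cM U^2)^{1/2}\le(\cM U^q)^{1/q}$.
\end{proof}

\begin{lemma}
\label{lem:level}
Let $\varepsilon=\gamma_0^\theta$ and $H=(\cM U^q)^{1/q}+\varepsilon^{-1}(\cM F^2)^{1/2}$. There is $\kappa>1$ such that, for all $s>0$,
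$$
|\{U>\kappa s\}|\le N\varepsilon^2\,|\{H>s\}|.
$$
\end{lemma}

\begin{proof}
The set $E=\{H>s\}$ is open, and it has finite measure because $H\in L_p$. For each point of $E$, consider the ball centered there whose radius is the distance to the complement of $E$. These balls lie in $E$, so their radii are bounded. By the Vitali covering lemma, there is a countable disjoint subfamily $\{\cB_j\}$ such that the concentric balls $5\cB_j$, with five times the radii, cover $E$.

Each $5\cB_j$ contains a point $z$ with $H(z)\le s$. Proposition \ref{prop:split} thus gives $U\le U_1+U_2$ in $5\cB_j$, with $(U_1^2)_{5\cB_j}\le N\varepsilon^2s^2$ and $U_2\le N_1s$, where $N_1=N_1(d,\delta,\alpha,q)$. For $\kappa=N_1+1$, Chebyshev's inequality yields
$$
|\{U>\kappa s\}\cap5\cB_j|\le|\{U_1>s\}\cap5\cB_j|\le N\varepsilon^2|\cB_j|.
$$
Since $U\le H$ a.e., the set $\{U>\kappa s\}$ is contained in $E$ up to a null set. Summing over $j$ proves the lemma.
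\end{proof}

\section{\texorpdfstring{$L_p$}{Lp}-estimates}
\label{sec6}

\begin{proposition}
\label{prop:grad}
Let $p\in[2,\infty)$. There are $\gamma_0\in(0,1)$ and $N$, depending only on $d,\delta,\alpha$, and $p$, such that under Assumption \ref{assump} $(\gamma_0)$ every solution $u\in\cH^{\alpha,1}_{p,0}(\bR^d_T)$ of \eqref{eq:principal} satisfies
\begin{equation}
\label{eq:grad}
\|Du\|_p\le N\big(\|g\|_p+R_0\|f\|_p+R_0^{-1}\|u\|_p\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u\in\cD$. If $p=2$, test the equation with $u$ and integrate over $(0,T)$. As in Lemma \ref{lem:Lp}, the term with $\partial_t^\alpha u$ is nonnegative. Hence $\|Du\|_2^2\le N\|g\|_2^2+N\|f\|_2\|u\|_2$, which implies \eqref{eq:grad}.

If $p>2$, take $q=(p+2)/2$. Multiply the inequality of Lemma \ref{lem:level} by $s^{p-1}$ and integrate in $s$. Since $\cM$ is bounded on $L_{p/q}$ and $L_{p/2}$,
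$$
\|Du\|_p^p\le N\varepsilon^2\|H\|_{L_p(\bR^{d+1})}^p\le N\varepsilon^2\|Du\|_p^p+N\varepsilon^{2-p}\|F\|_p^p.
$$
It remains to choose $\gamma_0$ so small that $N\varepsilon^2=N\gamma_0^{2\theta}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first three steps, $\Omega=\bR^d$.

\emph{Step 1: the a priori estimate for $p\ge2$.} Apply \eqref{eq:grad} with $g_i-a^iu$ and $f-b^iD_iu-cu$ in place of $g_i$ and $f$. Assumption \ref{assump} remains true when $R_0$ is decreased, and the constant in \eqref{eq:grad} does not depend on $R_0$. So we may take $R_0$ small enough to absorb the term $NR_0K\|Du\|_p$. This gives
$$
\|Du\|_p\le N\big(\|g\|_p+\|f\|_p+\|u\|_p\big).
$$
Now \eqref{eq:Lp1} bounds $\|u\|_p$, and the equation bounds $\partial_t^\alpha u$ in $\bH_p^{-1}$. This proves \eqref{eq:est}, and hence uniqueness.

\emph{Step 2: for any $p\in(1,\infty)$, the a priori estimate implies existence.} Let $\cP_0=-\partial_t^\alpha+\Delta$. The operators $\sigma\cP+(1-\sigma)\cP_0$, $0\le\sigma\le1$, satisfy our assumptions with the same constants. By the method of continuity, it suffices to show that $\cP_0\colon\cH^{\alpha,1}_{p,0}\to\bH_p^{-1}$ is onto. Its range is closed by \eqref{eq:est}.

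Let $\phi\in C_0^\infty(0,T)$, and let $\psi(x)$ be a Schwartz function whose Fourier transform has compact support. Then
$$
\cP_0\Big(-\sum_{j=1}^nI^{j\alpha}\phi\,\Delta^{j-1}\psi\Big)=\phi\psi-I^{n\alpha}\phi\,\Delta^n\psi.
$$
Choose a Schwartz function $\chi$ with $\chi*\psi=\psi$, the convolution being in $x$. Then
$$
\|\Delta^n\psi\|_{L_p}\le\|\Delta\chi\|_{L_1}^n\|\psi\|_{L_p},\qquad\sup_{(0,T)}|I^{n\alpha}\phi|\le\frac{T^{n\alpha}\sup|\phi|}{\Gamma(1+n\alpha)}.
$$
Hence $I^{n\alpha}\phi\,\Delta^n\psi\to0$ in $L_p(\bR^d_T)$, and $\phi\psi$ is in the range. Such products span a dense subspace of $L_p(\bR^d_T)$, which is itself dense in $\bH_p^{-1}(\bR^d_T)$. So $\cP_0$ is onto.

\emph{Step 3: $1<p<2$.} Let $p'=p/(p-1)$, and take the $\gamma_0$ corresponding to $p'$. Write $\tilde h(t,x)=h(T-t,x)$ and
$$
\cP^*w=-\partial_t^\alpha w+D_i(\tilde a^{ji}D_jw-\tilde b^iw)-\tilde a^iD_iw+\tilde cw.
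$$
This operator satisfies the same assumptions as $\cP$. With the pairing $\langle D_ig_i+f,h\rangle=\int_{\bR^d_T}(fh-g_iD_ih)$, we have
$$
\langle\cP u,\tilde w\rangle=\langle\cP^*w,\tilde u\rangle,\qquad u\in\cH^{\alpha,1}_{p,0},\quad w\in\cH^{\alpha,1}_{p',0}.
$$
Indeed, for $u,w\in\cD$ this reduces to the identity $(\partial_t^\alpha u)*w=u*\partial_t^\alpha w$ for convolutions in time, evaluated at $T$. The general case follows from Lemma \ref{lem:dense}.

Given $\phi_1,\ldots,\phi_d,\psi\in L_{p'}(\bR^d_T)$, use Steps 1 and 2 to solve $\cP^*w=-D_i\tilde\phi_i+\tilde\psi$. If $u$ solves \eqref{eq:main}, then
\begin{equation}
\label{eq:dual}
\int_{\bR^d_T}(\phi_iD_iu+\psi u)=\langle\cP u,\tilde w\rangle\le\|g\|_p\|Dw\|_{p'}+\|f\|_p\|w\|_{p'}.
\end{equation}
Since $\|w\|_{p'}+\|Dw\|_{p'}\le N(\|\phi\|_{p'}+\|\psi\|_{p'})$, this bounds $\|u\|_p+\|Du\|_p$, and \eqref{eq:est} follows. Step 2 now gives existence.

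\emph{Step 4: $\Omega=\bR^d_+$.} Let $x^*=(-x_1,x')$, $\sigma_1=-1$, and $\sigma_i=1$ for $i\ge2$. For $x_1<0$, redefine $a^{ij},a^i,b^i,c,g_i,f$ at $(t,x)$ to be the values at $(t,x^*)$ of
$$
\sigma_i\sigma_ja^{ij},\quad\sigma_ia^i,\quad\sigma_ib^i,\quad c,\quad-\sigma_ig_i,\quad-f,
$$
respectively, with no summation. The map $y_1\mapsto|y_1|$ sends $(x_1-r,x_1+r)$ into $(|x_1|-r,|x_1|+r)$ and is at most two-to-one. Hence the new coefficients satisfy Assumption \ref{assump} $(2\gamma_0)$. After halving $\gamma_0$, we conclude that the extended equation has a unique solution $u\in\cH^{\alpha,1}_{p,0}(\bR^d_T)$. Since $-u(t,x^*)$ is also a solution, $u$ is odd in $x_1$. Its restriction to $\Omega_T$ therefore solves the Dirichlet problem and satisfies \eqref{eq:est}.

Conversely, take any solution of the Dirichlet problem. Its odd extension lies in $L_p((0,T);W_p^1(\bR^d))$. The weak form of the extended equation with a test function $\varphi$ is exactly the weak form in $\Omega_T$ with the test function $\varphi(t,x)-\varphi(t,x^*)$. This function vanishes on $\{x_1=0\}$, so it is a limit in $W_{p'}^1(\Omega_T)$ of functions from $C_0^\infty((-\infty,T)\times\Omega)$ and is admissible. Thus the odd extension belongs to $\cH^{\alpha,1}_{p,0}(\bR^d_T)$ and solves the extended equation. This proves uniqueness.
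\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:x1}]
Here Assumption \ref{assump} holds for all $\gamma_0$ and $R_0$. Let $p\ge2$. If $\lambda>0$, apply \eqref{eq:grad} with $R_0=\lambda^{-1/2}$ and with $f+\lambda u$ in place of $f$, and then use \eqref{eq:Lp2}. If $\lambda=0$ and $f=0$, let $R_0\to\infty$ in \eqref{eq:grad}. For $p<2$, apply the estimate just proved, with exponent $p'$, to the function $w$ in \eqref{eq:dual}, taking $\psi=0$ when $\lambda=0$.
\end{proof}

\end{document}
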